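\documentclass[10pt]{article}
\usepackage{amssymb, amsmath, amsthm, geometry}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{Infinite equity and anonymity: a diagonal argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dubey and Laguzzi showed that no social welfare function on infinite utility streams satisfies infinite equity and anonymity once four utility levels are available.
We give a two-paragraph proof, based on the fact that any countable family of integer sequences is eventually exceeded by a single sequence.
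We also give short, self-contained proofs of their four characterizations of the utility domains on which equitable social welfare functions exist.

\noindent \emph{Keywords:} \texttt{Anonymity,}\; \texttt{Diagonal argument,}\; \texttt{Infinite equity,}\; \texttt{Social welfare function.}

\noindent \emph{Journal of Economic Literature} Classification Numbers: \texttt{C65,} \texttt{D63,} \texttt{D71.}
\end{abstract}

\section{Introduction}\label{s1}

A society with infinitely many generations may ask two kinds of fairness of its ranking of utility streams.
The procedural kind is expressed by the \emph{anonymity} axiom of \citet{diamond1965}: it should not matter which of two generations receives which of two utilities.
The redistributive kind goes back to \citet{hammond1976} and \citet{aspremont1977}: narrowing the gap between a poorer and a richer generation should count as an improvement.
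\citet{dubey2020} extended the second requirement to simultaneous transfers within infinitely many pairs of generations, and determined when a real-valued social welfare function can respect it.

Their central impossibility result, Theorem \ref{T1} below, says that this \emph{infinite equity} axiom and anonymity cannot both hold for a social welfare function on a domain with four or more utility levels.
Four further theorems identify the admissible domains for other combinations of axioms.
This note gives a simpler proof of the first result, by a different method, and shorter proofs of the other four.

\subsection{Background and related results}

\citet{basu2003} proved that no social welfare function is both anonymous and Paretian.
\citet{crespo2009} strengthened this by asking for sensitivity only to improvements affecting infinitely many generations.
Theorem \ref{T1} is the redistributive counterpart of their result, which we do not use.
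\citet{dubey2011} characterized the domains compatible with anonymity and weak Pareto by the absence of a copy of the integers, the condition that reappears in Theorem \ref{T5}.
For a single transfer combined with monotonicity, see \citet{dubey2014}.
Recent work includes \citet{dubey2026a} on single transfers and \citet{dubey2026b} on almost weak Pareto.

The standard method for such impossibility theorems is that of Basu and Mitra.
It attaches a pair of streams to each real number in such a way that the welfare values of the pairs span disjoint intervals.
This contradicts the countability of the rationals, as in the treatment of the lexicographic order by \citet{debreu1954}.
The proof of Theorem \ref{T1} in \citet{dubey2020} follows this method.
It enumerates the rationals, builds one stream from the cut at each real $r$ and a second from a sequence of rationals decreasing to $r$, and then makes two separate comparisons, one for fixed $r$ and one for $r<s$.

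\subsection{Simplifying the proofs}

Our proof of Theorem \ref{T1} uses one family of streams and one comparison.
We write an integer sequence $f$ into a stream $x^f$, so that welfare rises whenever $f$ is replaced by an eventually larger sequence.
We then take a sequence of such streams whose welfare approaches the supremum, and exceed all of them at once.
No rationals, families of intervals or cardinality arguments are involved.

The last step is the diagonal argument of \citet{dubois1875}; see also \citet{hardy1910}.
Its consequence that orders of growth cannot be measured by real numbers is classical, and obstacles of this kind are known in utility theory as long chains \citep{beardon2002}.
What we add is the observation that infinite equity and anonymity lead directly to this obstacle.
We have not found the observation in the literature.

For Theorems \ref{T2}--\ref{T5} we keep the ideas of \citet{dubey2020} and remove most of the construction.
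Labelling the generations by rationals replaces their factorial partition of $\N$, and gives the negative parts of Theorems \ref{T2} and \ref{T3} together.
One formula gives both positive parts.
One observation about extreme values gives the positive parts of Theorems \ref{T4} and \ref{T5}.

Section \ref{s2} states the axioms, and section \ref{s3} gives two examples of cycles.
Section \ref{s4} contains the five theorems and the proof of Theorem \ref{T1}, which can be read directly after section \ref{s2}.
Section \ref{s5} concludes, and the appendix has the remaining proofs.

\section{Preliminaries}\label{s2}

\subsection{Notation}

We write $\N=\{1,2,\dots\}$, and $\Z$, $\Q$, $\RR$ for the integers, rationals and reals.
The \emph{utility domain} is a non-empty set $Y\subseteq\RR$, and $X=Y^{\N}$ is the set of \emph{utility streams}.
For streams, $x\leq y$ means that $x_n\leq y_n$ for every $n$.

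\subsection{Definitions}

A \emph{social welfare relation} (SWR) is a reflexive and transitive relation $\precsim$ on $X$, with strict part $\prec$ and symmetric part $\sim$.
A \emph{social welfare function} (SWF) is a map $W:X\to\RR$.
It satisfies an axiom if the relation given by $W(x)\leq W(y)$ does.

Let $D\subseteq\N$ be non-empty.
We say that $y$ arises from $x$ by \emph{transfers on $D$} if the two streams agree outside $D$, and $D$ can be partitioned into pairs $\{i,j\}$ with
\[
x_i<y_i<y_j<x_j .
\]
We display such a transfer as $(x_i,x_j)\to(y_i,y_j)$.
The partition is the pairing function of \citet{dubey2020}.

\begin{definition}
(Generalized equity -- GE; infinite equity -- IE; weak equity -- WE.)
GE requires $x\prec y$ whenever $y$ arises from $x$ by transfers on some $D$.
IE requires this when $D$ is infinite, and WE requires it when $D=\N$.
\end{definition}

\begin{definition}
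(Anonymity -- AN.) Exchanging the utilities of two generations yields an indifferent stream.
\end{definition}

\begin{definition}
(Monotonicity -- M.) If $x\leq y$, then $x\precsim y$.
\end{definition}

Clearly GE implies IE, and IE implies WE.
No axiom refers to the order of the generations, so we may label the generations by any countably infinite set.
The axioms use only the order of the utility levels, so we may replace $Y$ by any order isomorphic set.
They also persist when $Y$ is shrunk, so an impossibility on a subset of $Y$ is an impossibility on $Y$.

\section{Social welfare relations satisfying weak equity}\label{s3}

On two domains the axioms already produce a cycle.
The examples below are versions of Examples 1 and 2 of \citet{dubey2020}.

\begin{example}\label{Ex1}
\emph{No SWR satisfies WE when $Y=\Z$.}
Label the generations by $\Z$, and put $x_n=3n$ and $y_n=3n+(-1)^n$.
Pairing $2k$ with $2k+1$ for all $k\in\Z$ gives the transfers $(6k,6k+3)\to(6k+1,6k+2)$, so $x\prec y$.
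Pairing $2k-1$ with $2k$ gives the transfers $(6k-4,6k+1)\to(6k-3,6k)$, so $y\prec x$.
\end{example}

\begin{example}\label{Ex2}
\emph{No SWR satisfies WE and M when $Y$ is the set of negative integers.}
For $n\in\N$ put $x_n=-3n$ and $y_n=-3n+(-1)^n$, and let $z$ agree with $x$ except that $z_1=-5$.
Pairing $2k$ with $2k-1$ for all $k\in\N$ gives the transfers $(-6k,-6k+3)\to(-6k+1,-6k+2)$, so $x\prec y$.
Pairing $3$ with $1$, and $2k+3$ with $2k$ for all $k\in\N$, gives
\[
(-10,-4)\to(-9,-5)\quad\text{and}\quad(-6k-10,-6k+1)\to(-6k-9,-6k),
\]
so $y\prec z$.
But $z\leq x$, and M yields $x\prec y\prec z\precsim x$.
\end{example}

\section{Representation of equitable social welfare relations}\label{s4}

We begin with a possibility result for small domains.
It merges the two discounted sums in Propositions 1 and 2 of \citet{dubey2020}, who trace them to \citet{dubey2014} and an unpublished version of that paper.

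\begin{proposition}\label{P1}
Let $Y=\{1,\dots,m\}$ with $m\leq 7$, and let $u$ take the values $0,1,2,2,2,1,0$ at $1,\dots,7$.
Then $W(x)=\sum_{n}2^{-n}u(x_n)$ satisfies GE.
If $m\leq5$, it also satisfies M.
\end{proposition}

Theorems \ref{T1}--\ref{T5} are those of \citet{dubey2020}, with the same numbering.

\subsection{Infinite equity and anonymity}

\begin{theorem}\label{T1}
If $|Y|\geq4$, then no social welfare function on $Y^{\N}$ satisfies both IE and AN.
\end{theorem}

\begin{proof}
Suppose that $W$ does, and fix $a<b<c<d$ in $Y$.
Group the generations into couples $\{1,2\},\{3,4\},\dots$, and label the couples by the points $(n,k)$ of $\N\times\N$.
For $f:\N\to\N$, let $x^f$ give couple $(n,k)$ the utilities $(b,c)$ if $k\leq f(n)$, and $(a,d)$ otherwise.
We claim that
\begin{equation}\label{E1}
f(n)<g(n)\ \text{ for all large } n\quad\Longrightarrow\quad W(x^f)<W(x^g).
\end{equation}
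Indeed, in passing from $x^f$ to $x^g$, the couples with $g(n)<k\leq f(n)$ go from $(b,c)$ to $(a,d)$, those with $f(n)<k\leq g(n)$ go from $(a,d)$ to $(b,c)$, and the others do not change.
The first group is finite and the second is infinite.
In $x^f$, exchange the utilities of the first group with those of equally many couples from the second.
By AN, this leaves $W$ unchanged.
The new stream differs from $x^g$ only on the infinitely many remaining couples of the second group, and each of them makes the transfer $(a,d)\to(b,c)$.
So IE gives \eqref{E1}.

Now choose $f_1,f_2,\dots$ such that $W(x^{f_m})$ tends to $\sup_f W(x^f)\leq+\infty$, taking a constant sequence if the supremum is attained.
Then every value $W(x^g)$ is at most $W(x^{f_m})$ for some $m$.
But
\[
g(n)=1+\max\{f_1(n),\dots,f_n(n)\}
\]
exceeds $f_m(n)$ for all $n\geq m$.
By \eqref{E1}, $W(x^g)>W(x^{f_m})$ for every $m$, a contradiction.
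\end{proof}

\begin{remark}\label{R1}
The proof uses only transfers $(a,d)\to(b,c)$ between adjacent generations.
If the levels can be chosen with $b-a=d-c$, it therefore also covers the Pigou--Dalton form of IE, in which each gain equals the matching loss.
\end{remark}

\begin{remark}\label{R2}
The only property of $\RR$ that we used is that each non-empty subset contains a sequence such that every member of the subset is at most some term.
The lexicographically ordered $\RR^p$ has the same property.
If the subset has no largest first coordinate, use the property of $\RR$ on the first coordinates; otherwise keep the members with the largest first coordinate and use induction on $p$.
So Theorem \ref{T1} also holds for any finite list of SWFs applied lexicographically.
Counting intervals does not give this, since the lexicographic plane has uncountably many disjoint open intervals.
\end{remark}

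\begin{remark}\label{R3}
Selecting $f_1,f_2,\dots$ uses countable choice.
A reader who wishes to avoid it can finish from \eqref{E1} by the standard method.
For real $r>0$ put $h_r(n)=\lceil rn\rceil$.
By \eqref{E1}, $W(x^{h_r})<W(x^{h_r+1})<W(x^{h_s})$ whenever $r<s$, which gives uncountably many disjoint open intervals in $\RR$.
\end{remark}

\subsection{Infinite equity on larger utility domains}

Without AN, the bounds in Proposition \ref{P1} are exact.

\begin{theorem}\label{T2}
These three conditions on $Y$ are equivalent:
(i) some SWF on $Y^{\N}$ satisfies GE and M;
(ii) some SWF on $Y^{\N}$ satisfies IE and M;
(iii) $|Y|\leq5$.
\end{theorem}

\begin{theorem}\label{T3}
These three conditions on $Y$ are equivalent:
(i) some SWF on $Y^{\N}$ satisfies GE;
(ii) some SWF on $Y^{\N}$ satisfies IE;
(iii) $|Y|\leq7$.
\end{theorem}

\subsection{Social welfare functions satisfying weak equity}

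Under WE, the cycles of section \ref{s3} are the only obstacles.

\begin{theorem}\label{T4}
These three conditions on $Y$ are equivalent:
(i) some SWF on $Y^{\N}$ satisfies WE, M and AN;
(ii) some SWF on $Y^{\N}$ satisfies WE and M;
(iii) $Y$ is well-ordered.
\end{theorem}

\begin{theorem}\label{T5}
These three conditions on $Y$ are equivalent:
(i) some SWF on $Y^{\N}$ satisfies WE and AN;
(ii) some SWF on $Y^{\N}$ satisfies WE;
(iii) no subset of $Y$ is order isomorphic to $\Z$.
\end{theorem}

\section{Conclusions}\label{s5}

Infinite equity and anonymity force a social welfare function to increase strictly with the order of growth of integer sequences, and the diagonal argument shows that no real-valued function can do so.
Table \ref{Ta1} sets this obstacle beside those behind the other four theorems.
The bound in its first row is exact because no transfer is possible with three levels or fewer, so that a constant function satisfies IE and AN.

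\begin{table}[ht]
\centering
\begin{tabular}{l|l|l|l}
\hline\hline
Axioms & A SWF exists exactly when & Obstacle otherwise & Result\\
\hline\hline
IE, AN & $|Y|\leq3$ & diagonal argument & Theorem \ref{T1}\\\hline
GE or IE, with M & $|Y|\leq5$ & disjoint intervals & Theorem \ref{T2}\\\hline
GE or IE & $|Y|\leq7$ & disjoint intervals & Theorem \ref{T3}\\\hline
WE, M (AN optional) & $Y$ is well-ordered & cycle of Example \ref{Ex2} & Theorem \ref{T4}\\\hline
WE (AN optional) & $Y$ contains no copy of $\Z$ & cycle of Example \ref{Ex1} & Theorem \ref{T5}\\\hline
\end{tabular}
\caption{Admissible domains and obstacles to representation}\label{Ta1}
\end{table}

\section{Appendix}

\begin{proof}[\textbf{Proof of Proposition \ref{P1}}]
The function $u$ is non-decreasing on $\{1,\dots,5\}$, which gives the claim about M.
It is non-increasing on $\{3,\dots,7\}$.
In a transfer $x_i<y_i<y_j<x_j$ we have $y_i\leq5$ and $y_j\geq3$, so $u(x_i)\leq u(y_i)$ and $u(x_j)\leq u(y_j)$.
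Equality in both would put four distinct levels in $\{3,4,5\}$.
Hence no term of the sum falls, and at least one rises.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems \ref{T2} and \ref{T3}}]
In both theorems $(i)\Rightarrow(ii)$ is immediate, and $(iii)\Rightarrow(i)$ is Proposition \ref{P1}.

For $(ii)\Rightarrow(iii)$ in Theorem \ref{T3}, suppose that $W$ satisfies IE and that $Y$ contains $a<b<c<d<e<f<g<h$.
Label the generations by $\Q\times\{1,2,3,4\}$.
For $r\in\RR$, define the streams $x(r)$ and $y(r)$ by
\[
\begin{array}{c|cccc}
 & (q,1) & (q,2) & (q,3) & (q,4)\\\hline
x(r) & b\text{ if }q<r,\text{ else }a & c & f & g\text{ if }q<r,\text{ else }h\\
y(r) & b\text{ if }q<r,\text{ else }a & d & e & g\text{ if }q<r,\text{ else }h
\end{array}
\]
Pairing $(q,2)$ with $(q,3)$ for every $q$ shows that $W(x(r))<W(y(r))$.

Let $r<s$, and take a bijection $\varphi$ from $J=\Q\cap[r,s)$ onto $\Q$.
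The streams $y(r)$ and $x(s)$ differ at every generation in columns 2 and 3, and at those with $q\in J$ in columns 1 and 4.
For $q\in J$, pair $(q,1)$ with $(\varphi(q),2)$, and pair $(\varphi(q),3)$ with $(q,4)$.
The transfers $(a,d)\to(b,c)$ on the pairs of the first kind and $(e,h)\to(f,g)$ on those of the second turn $y(r)$ into $x(s)$.
So $W(y(r))<W(x(s))$.
The intervals $\bigl(W(x(r)),W(y(r))\bigr)$, $r\in\RR$, are thus non-empty and pairwise disjoint.
This is impossible, because each contains a rational.

For Theorem \ref{T2}, delete column 4, so that only the six levels $a,\dots,f$ occur.
The transfers $(a,d)\to(b,c)$ now turn $y(r)$ into a stream $z$ that agrees with $x(s)$, except for having $e$ in place of $f$ in column 3.
By IE and M, $W(y(r))<W(z)\leq W(x(s))$, and the same contradiction follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems \ref{T4} and \ref{T5}}]
In both theorems $(i)\Rightarrow(ii)$ is immediate.
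A set that is not well-ordered contains a copy of the negative integers, so $(ii)\Rightarrow(iii)$ follows from Examples \ref{Ex2} and \ref{Ex1} respectively.

For $(iii)\Rightarrow(i)$, we may assume that $Y$ is bounded, after applying $\arctan$.
Let $y$ arise from $x$ by transfers on $\N$.
Every term of $y$ lies strictly between two terms of $x$.
Therefore
\[
\inf_n x_n\leq\inf_n y_n\qquad\text{and}\qquad\sup_n y_n\leq\sup_n x_n .
\]
The first inequality is strict if $y$ has a smallest term, and the second is strict if $y$ has a largest term.

If $Y$ is well-ordered, then $y$ has a smallest term.
So $W(x)=\inf_n x_n$ satisfies WE, and it plainly satisfies M and AN.

If $Y$ contains no copy of $\Z$, then $y$ has a smallest or a largest term.
Otherwise we could start from $y_1$ and pick ever larger and ever smaller terms, obtaining a copy of $\Z$.%
\footnote{This observation is also Lemma 1 of \citet{dubey2026b}.
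Up to an affine change, and with equal weights on the two extremes, the SWFs in this proof are those of \citet{dubey2020}.}
So $W(x)=\inf_n x_n-\sup_n x_n$ satisfies WE, and it plainly satisfies AN.
\end{proof}

\end{document}
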